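\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}

\begin{document}
\title{Zak's theorem on tangencies via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Zak's theorem on tangencies,
including Sierra's bound in terms of the secant variety. No
connectedness theorem is needed: both inequalities follow from one
application of the maximum principle. The same argument yields Zak's
dichotomy for relative tangent and secant varieties.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to give a direct proof of the following
result \cite[Theorem 1]{sie}, which sharpens Zak's theorem on
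tangencies \cite[Ch.~I, Corollary 1.8]{zak}. A \emph{manifold} is a
smooth irreducible complex projective variety, $T_xX\subset\p^N$ is
the embedded tangent space to $X$ at $x$, and $SX$ is the secant
variety.

\begin{theorem}[Zak, Sierra]\label{thm:main}
Consider an $n$-dimensional non-degenerate manifold $X\subset\p^N$
and a non-empty $r$-dimensional closed subvariety $Y\subset X$. If an
$m$-dimensional linear subspace $L\subsetneq\p^N$ contains $T_yX$ for
all $y\in Y$, then
$$r\leq\min\{m-n,\,\dim SX-1-n\}.$$
\end{theorem}

We recall two consequences, due to Zak \cite[Ch.~I, Corollary
2.8]{zak} and to Sierra \cite[Corollary 1]{sie}, respectively.

\begin{corollary}\label{cor:main}
For an $n$-dimensional non-degenerate manifold $X\subsetneq\p^N$:
\begin{enumerate}
\item[(i)] The Gauss map $x\mapsto T_xX$ is finite.
\item[(ii)] The dual variety satisfies $\dim X^*\geq n+N-\dim SX$.
\end{enumerate}
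\end{corollary}

The earlier proofs of Theorem \ref{thm:main} known to us rest on the
Fulton--Hansen connectedness theorem \cite{f-h}. The usual proof of
$r\leq m-n$ applies it to $X\times Y$ after a linear projection (see
\cite[\S7]{f-l} or \cite[\S3.4]{laz}). Sierra obtains both
inequalities from another of its consequences, Zak's dichotomy
\cite[Ch.~I, Theorem 1.4]{zak}. These deductions are brief because
the work lies in the connectedness theorem. Its standard proof
combines Bertini's irreducibility theorem, a passage from general to
special linear sections by Stein factorization, and a reduction of
the diagonal to a linear space (see \cite[\S3.3]{laz}; a variant
based on the Hodge index theorem is given in \cite{m-n-p}). For the
dimension of the Gauss image, there is also an approach through
commutative algebra \cite{s-s-u}.

Our proof uses none of these results. We write down a map from the
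product of the affine cones over $X$ and $Y$ to $\C^{m+2}$ which
factors through the cone over $SX$, and we find an isolated point in
one of its fibres by maximizing the norm on a compact set. Comparing
dimensions gives both inequalities at once. From algebraic geometry
we only need three basic facts: the lower bound for the dimension of
the fibres of a morphism, the classical density of non-empty Zariski
open subsets of an irreducible variety, and the local parametrization
of a curve. In Section \ref{sec:relative} we show that the argument
proves Zak's dichotomy as well.

Several ingredients are borrowed. Subtracting points of two affine
cones is the classical construction of the join, which also underlies
Deligne's proof of the connectedness theorem (see \cite[\S3]{f-l} and
\cite{f-o-v}). Lemma \ref{lem:compact} is an affine form of the fact,
used by Zak too, that limits of secant lines are tangent lines, and
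Lemma \ref{lem:max} is a standard form of the maximum principle. The
way we combine them was suggested by Hartogs' extension theorem and
by Jelonek's theorem that the set over which a dominant generically
finite map of affine varieties fails to be proper is empty or a
hypersurface \cite{jel,j-k}. Neither theorem is used below.

\section{Proofs}\label{sec:proofs}
Topological terms refer to the classical topology, and $|\cdot|$ is
the standard Hermitian norm. For $A\subset\p^N$, we write
$\widehat A\subset\C^{N+1}$ for the affine cone over $A$, origin
included. Replacing $Y$ by a component of dimension $r$, we assume
that $Y$ is irreducible. Put
$$T:=\bigcup_{y\in Y}T_yX,\qquad Z:=\widehat X\times\widehat Y,\qquad
\sigma:Z\to\C^{N+1},\quad\sigma(x,y):=x-y.$$
Then $Z\subset\C^{2N+2}$ is an irreducible affine variety of
dimension $n+r+2$, and $\sigma(Z)\subset\widehat{SX}$.

\begin{lemma}\label{lem:compact}
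If $B\subset\C^{N+1}$ is compact and disjoint from $\widehat T$, then
$\sigma^{-1}(B)$ is compact.
\end{lemma}

\begin{proof}
The set $\sigma^{-1}(B)$ is closed. If it is unbounded, there are
$y_k\in\widehat Y$ and $v_k\in B$ with $y_k+v_k\in\widehat X$ and
$t_k:=|y_k|\to\infty$. Passing to a subsequence, we have
$v_k\to v\in B$ and $y_k/t_k\to y\in\widehat Y\setminus\{0\}$. For
any form $f$ of degree $e$ vanishing on $X$, Taylor's formula gives
$$0=\frac{f(y_k+v_k)-f(y_k)}{t_k^{\,e-1}}
=df_{y_k/t_k}(v_k)+O(1/t_k).$$
So $df_y(v)=0$ for all such $f$. This says that
$v\in\widehat{T_{[y]}X}\subset\widehat T$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:max}
If the restriction of the norm to an algebraic set $F\subset\C^M$ has
a local maximum at $q$, then $q$ is an isolated point of $F$.
\end{lemma}

\begin{proof}
Otherwise $F$ contains a curve through $q$. Parametrizing a branch of
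it, we get a non-constant holomorphic germ
$\gamma(t)=q+\sum_{j\geq1}a_jt^j$ with values in $F$. For every small
$\rho>0$, the mean of $|\gamma|^2$ on the circle $|t|=\rho$ equals
$|q|^2+\sum_{j\geq1}|a_j|^2\rho^{2j}>|q|^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose coordinates $v=(v',v'')\in\C^{m+1}\times\C^{N-m}$ in which
$\widehat L=\{v''=0\}$, and write $\sigma=(\sigma',\sigma'')$
accordingly. Let $h$ be the last coordinate function. Since
$T\subset L$ and $X$ is non-degenerate:
\begin{enumerate}
\item[(a)] the compact set $\{|v'|\leq1,\ |v''|=1\}$ is disjoint from
$\widehat T$;
\item[(b)] $h$ vanishes on $\widehat T$, but $h\circ\sigma$ is not
identically zero on $Z$.
\end{enumerate}
We claim that some fibre of the morphism
$$\Phi:=(\sigma',\,h\circ\sigma):Z\to\C^{m+2}$$
has an isolated point. This suffices. Indeed, every component of a
fibre has dimension at least $\dim Z-\dim\overline{\Phi(Z)}$, and
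$\Phi$ factors through $\widehat{SX}$, so the claim gives
$$n+r+2=\dim Z\leq\dim\overline{\Phi(Z)}\leq\min\{m+2,\,\dim SX+1\}.$$

To prove the claim, note that by (a) and Lemma \ref{lem:compact}
there is $R>0$ such that, for $p\in Z$,
\begin{equation}\label{eq:bound}
|\sigma'(p)|\leq1\ \text{ and }\ |\sigma''(p)|=1
\quad\Longrightarrow\quad|p|\leq R.
\end{equation}
By (b) and the irreducibility of $Z$, the set $\{h\circ\sigma\neq0\}$
is dense in $Z$. Hence, near a point $(y,y)$ with $y\in\widehat Y$
and $|y|>R$, we can find $p_0\in Z$ with
$$|p_0|>R,\qquad|\sigma(p_0)|<1,\qquad h(\sigma(p_0))\neq0.$$
Let $F$ be the fibre of $\Phi$ through $p_0$, and let
$$K:=\{p\in F:|\sigma''(p)|\leq1\}.$$
Then $K$ contains $p_0$. It is the inverse image under $\sigma$ of
the compact set
$\{v'=\sigma'(p_0),\ h(v)=h(\sigma(p_0)),\ |v''|\leq1\}$, which
misses $\widehat T$ by (b). So $K$ is compact by Lemma
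\ref{lem:compact}. Take $q\in K$ of maximal norm. As
$|q|\geq|p_0|>R$ and $|\sigma'(q)|=|\sigma'(p_0)|<1$, it follows from
\eqref{eq:bound} that $|\sigma''(q)|<1$. Thus $K$ is a neighbourhood
of $q$ in $F$, and $q$ is isolated in $F$ by Lemma \ref{lem:max}.
\end{proof}

\begin{remark}
(i) Smoothness was not used. The proof works for any non-degenerate
irreducible variety $X$, provided $T_yX$ is read as the embedded
Zariski tangent space.

(ii) Irreducibility is what allows us to choose $p_0$, and it cannot
be dropped: take for $X$ two skew lines in $\p^3$, and for $Y=L$ one
of them.

(iii) Like \cite{sie}, we work over $\C$. The proofs by connectedness
also apply in positive characteristic, where we make no claim.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Theorem \ref{thm:main} with $m=n$ shows that the Gauss map has finite
fibres, which gives (i). For (ii), the variety of pairs $(x,H)$ such
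that the hyperplane $H$ contains $T_xX$ has dimension $N-1$ and maps
onto $X^*$. By Theorem \ref{thm:main} the fibres have dimension at
most $\dim SX-1-n$, so $\dim X^*\geq n+N-\dim SX$.
\end{proof}

\section{A result on relative tangent and secant varieties}
\label{sec:relative}
We now recover the theorem \cite[Ch.~I, Theorem 1.4]{zak} from which
Theorem \ref{thm:main} is deduced in \cite{sie}, in the form quoted
there. The case $Y=X$ goes back to \cite{f-h}. Write $T(Y,X)$ for the
set $T$ of Section \ref{sec:proofs}, and $S(Y,X)$ for the closure of
the union of the lines joining a point of $Y$ to a different point of
$X$.

\begin{theorem}[Zak]\label{thm:dichotomy}
Let $Y$ be an irreducible closed subvariety of dimension $r$ of a
manifold $X\subset\p^N$ of dimension $n\geq1$. If
$T(Y,X)\neq S(Y,X)$, then $\dim T(Y,X)=n+r$ and $\dim S(Y,X)=n+r+1$.
\end{theorem}

\begin{proof}
Put $S:=S(Y,X)$. Being the image of a $\p^n$-bundle over $Y$, the set
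$T$ is a projective variety of dimension $m\leq n+r$. Since
$\widehat S=\overline{\sigma(Z)}$, we have $\dim S\leq n+r+1$.
Moreover $T\subset S$, because every tangent line to $X$ at $y\in Y$
is a limit of secant lines through $y$. As $T\neq S$, there is a form
$h$ vanishing on $T$ but not on $S$. This $h$ satisfies (b).

Choose coordinates $v=(v',v'')\in\C^{m+1}\times\C^{N-m}$ such that
the subspace $\{v'=0\}\subset\p^N$, of codimension $m+1$, misses $T$.
The function $|v''|/|v'|$ is then bounded on the compact set $T$.
After rescaling $v'$ it is smaller than $1$ there, so (a) holds.

The proof of the claim in Section \ref{sec:proofs} used nothing about
the coordinates and the polynomial $h$ except (a) and (b). Therefore
some fibre of $\Phi=(\sigma',h\circ\sigma):Z\to\C^{m+2}$ has an
isolated point. Since $\Phi$ factors through $\widehat S$, we obtain
$n+r+2\leq\min\{m+2,\,\dim S+1\}$. Hence $m=n+r$ and $\dim S=n+r+1$.
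\end{proof}

\end{document}
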